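# Continuous time-consistent valuations in a jump market model are quadratic BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We work in the filtration of a Brownian motion and a Poisson random measure with an arbitrary Lévy measure. We prove that every dynamic valuation of bounded claims which is strictly monotone, cash additive, time consistent and continuous under bounded convergence is given by a BSDE with jumps. No domination, convexity or growth condition is assumed. The generator is unique, continuous and of quadratic-exponential growth, and the equation has exactly one bounded solution. We deduce the dynamic programming equation for utility maximization under non-convex constraints for all such preferences. In the Brownian case, we classify the stationary valuations by an integral test.

**MSC classification:** 60H10, 91G10, 91G70.

## 1. Introduction and motivation

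This paper asks why quadratic backward stochastic differential equations (BSDEs) appear in utility maximization, and whether anything else could appear in their place. Hu, Imkeller and Müller [12], and Morlais in a market with jumps [19, 20], solved the exponential utility problem under non-convex constraints by means of such an equation. They find its generator by a computation specific to the exponential function. The resulting indifference price is monotone, cash additive, time consistent and continuous. We prove the converse: these properties alone force a valuation to solve a quadratic BSDE with jumps.

Coquet, Hu, Mémin and Peng [5] asked whether every sufficiently regular time-consistent nonlinear expectation comes from a BSDE. They proved this in a Brownian filtration, assuming that the increments of the expectation are dominated by a Lipschitz BSDE. Royer [21] added jumps and Cohen [4] treated general filtrations, again under Lipschitz domination. That hypothesis already excludes exponential utility. Hu, Ma, Peng and Yao [13] reached some quadratic generators under other domination conditions. Zheng [23] assumes, in a Brownian filtration, either a locally Lipschitz domination or an absolute continuity condition. For concave valuations, Delbaen, Peng and Rosazza Gianin [7] represent the dual penalty (see [22] for jumps), and Delbaen, Hu and Bao [6] show that superquadratic convex generators give ill-posed equations. The law invariant case is due to Kupper and Schachermayer [17].

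To our knowledge, all these results assume domination, convexity, law invariance, or regularity in time of the value process. Our main result, Theorem 1, assumes none of them. It is not even clear at the outset that the value of a claim is a semimartingale, and proving this is the first difficulty. We use an arbitrage argument in the spirit of [3], although a nonlinear valuation allows us only to hold or drop a position, never to rescale it. We then obtain the generator from stability under pasting, following the description of decomposable sets by Hiai and Umegaki [11].

Section 2 fixes the model. Section 3 states and proves the representation theorem. Section 4 applies it to constrained utility maximization, and Section 5 classifies the stationary Brownian valuations. A stability lemma and three counterexamples are left to the appendices.

## 2. The model and preliminaries

### 2.1 Description of the model

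Fix $T<\infty$. The completed filtration $(\mathcal F_t)$ is generated by a $d$-dimensional Brownian motion $W$ and an independent Poisson random measure $N$ on $[0,T]\times\mathbb R^*$ with compensator $dt\,n(dx)$. The measure $n$ is $\sigma$-finite, and may be zero or infinite. We write $\tilde N$ for the compensated measure. The filtration is right-continuous, $\mathcal F_0$ is trivial, and $\mathcal F_{\tau-}=\mathcal F_\tau$ for predictable $\tau$.

We write $L^\infty=L^\infty(\mathcal F_T)$, and $E_t,P_t$ for conditioning on $\mathcal F_t$. "A.e." refers to $dt\otimes dP$. The grid $\mathbb D_k$ consists of the times $t_i=iT2^{-k}$, and $\mathbb D=\bigcup_k\mathbb D_k$.

The market, which is used only in Section 4, has a riskless asset with zero interest rate and finitely many stocks. An investor holding the amounts $\pi_t$ gains
$$X^\pi_t=\int_0^t\pi_sb_s\,ds+\int_0^t\pi_s\sigma_s\,dW_s+\int_0^t\!\!\int\pi_s\beta_s(x)\,\tilde N(ds,dx).$$
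The coefficients are predictable, and $b$, $\sigma$, $\beta$ and $\|\beta\|_{L^2(n)}$ are bounded.

### 2.2 Preliminaries

Let $\mathsf H=\mathbb R^d\times L^2(n)$, with points $h=(z,u)$ and Hilbert norm $|h|$. Let $\mathsf H_J$ be the closed subset on which $|u|\le J$, and put $\mathsf H_\infty=\bigcup_J\mathsf H_J$.

An *integrand* is a predictable process $H=(Z,U)$ with values in some $\mathsf H_J$ such that $\int_0^T|H|^2dt<\infty$ a.s. We put $M^H=Z\cdot W+U\cdot\tilde N$. Every local martingale null at $0$ with jumps bounded by $J$ has this form, with $H$ in $\mathsf H_J$.

For $\alpha>0$, let
$$j_\alpha(z,u)=\frac\alpha2|z|^2+\int\frac{e^{\alpha u}-1-\alpha u}{\alpha}\,dn .$$
On each $\mathsf H_J$ this function is convex, continuous and bounded by a multiple of $|h|^2$. By Itô's formula,
$$\exp\Big(\alpha M^H-\alpha\int_0^\cdot j_\alpha(H)\,dt\Big)\ \text{ is a positive local martingale.}\tag{1}$$

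**Definition 1.** A *generator* is a real function $g(t,\omega,h)$, $h\in\mathsf H_\infty$, which is predictable in $(t,\omega)$ and continuous in $h$ on each $\mathsf H_J$. A *solution* of BSDE$(g,\xi)$ is a bounded càdlàg adapted process $Y$ such that, for some integrand $(Z,U)$,
$$Y_t=\xi+\int_t^Tg(s,Z_s,U_s)\,ds-\int_t^TZ_s\,dW_s-\int_t^T\!\!\int U_s(x)\,\tilde N(ds,dx).$$
For a *supersolution* (*subsolution*), we add $K_T-K_t$ on the right, with $K$ adapted, càdlàg and nondecreasing (nonincreasing).

**Definition 2.** Consider a family of pairs $(H,G)$, where the integrands $H$ take values in one $\mathsf H_J$ and the $G$ are real predictable processes. The family has *quadratic growth* if, for every $\varepsilon>0$, there are a constant $\alpha>0$, a stopping time $\rho$ with $P(\rho<T)\le\varepsilon$, and a predictable $\kappa\ge0$ with $E\int_0^\rho\kappa\,dt<\infty$, such that every pair satisfies
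$$-\kappa-j_\alpha(-H)\le G\le\kappa+j_\alpha(H)\quad\text{a.e. on }[0,\rho].\tag{2}$$

For a sequence in such a family, Vitali's theorem, applied pathwise along subsequences, gives the following.

**(V)** If $\int_0^T|H^k-H|^2dt\to0$ in probability and $G^k\to G$ in measure, then $\int_0^T|G^k-G|\,dt\to0$ in probability.

The next lemma is a version of the monotone stability theorem of [16], in the form given to it in [2, 9]. It is proved in Appendix A.

**Lemma 1.** Let $Y^k=Y^k_0+M^{H^k}-\int_0^\cdot G^kdt$ be uniformly bounded and monotone in $k$. Suppose the pairs $(H^k,G^k)$ have quadratic growth. Then $Y^k$ converges uniformly in time a.s., and $\int_0^T|H^k-H|^2dt\to0$ in probability for some integrand $H$.

## 3. The quadratic BSDE with jumps

### 3.1 Main assumptions

A *valuation* is a family of maps $\mathcal E_t:L^\infty\to L^\infty(\mathcal F_t)$, $t\in[0,T]$, with four properties.

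- **(A1) Strict monotonicity.** If $\xi\ge\xi'$, then $\mathcal E_t\xi\ge\mathcal E_t\xi'$. If moreover $\mathcal E_0\xi=\mathcal E_0\xi'$, then $\xi=\xi'$.
- **(A2) Cash additivity.** $\mathcal E_t0=0$, and $\mathcal E_t(\xi+m)=\mathcal E_t\xi+m$ for $m\in L^\infty(\mathcal F_t)$.
- **(A3) Time consistency.** $\mathcal E_s\mathcal E_t=\mathcal E_s$ for $s\le t$.
- **(A4) Continuity.** If $(\xi_k)$ is uniformly bounded and $\xi_k\to\xi$ a.s., then $\mathcal E_0\xi_k\to\mathcal E_0\xi$.

**Comments on these assumptions.** Conditions (A1)–(A3) are those of [5], and (A4) is a consequence of the domination assumed there. Appendix B shows that Theorem 1 fails without the strictness in (A1), without (A2), or without (A4).

### 3.2 Theoretical results

**Theorem 1.** For every valuation $\mathcal E$ there is a generator $g$, unique up to a $dt\otimes dP$-null set, such that for every $\xi\in L^\infty$ the process $\mathcal E_t\xi$ has a version that solves BSDE$(g,\xi)$. Moreover:

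1. This is the only solution. Every supersolution lies above it and every subsolution lies below it.
2. We have $g(t,0,0)=0$. For all $J$ and $\varepsilon$ there are $\alpha,\rho,\kappa$ as in Definition 2 such that, a.e. on $[0,\rho]$,
$$-\kappa_t-j_\alpha(-h)\le g(t,h)\le\kappa_t+j_\alpha(h)\quad\text{for all }h\in\mathsf H_J .$$
3. For a.e. $(t,\omega)$, whenever $u\ge u'$ and $u\ne u'$,
$$g(t,z,u)-g(t,z,u')>-\int(u-u')\,dn .$$

Part 2 is a local form of the growth assumption $(H_1)$ of [19]. Part 3 is a weak form of the condition on jumps used for comparison in [19, 21]. Both are now conclusions.

### 3.3 A priori estimates

Fix a valuation $\mathcal E$. The family $\bar{\mathcal E}_t\xi=-\mathcal E_t(-\xi)$ is also a valuation; we refer to this as *symmetry*. We use three facts repeatedly.

**(E1)** If $A\in\mathcal F_t$ and $\xi=\xi'$ on $A$, then $\mathcal E_t\xi=\mathcal E_t\xi'$ on $A$.

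Indeed, $|\xi-\xi'|\le\|\xi-\xi'\|_\infty1_{A^c}$, and (A1) and (A2) apply.

**(E2)** If $(\xi_k)$ is uniformly bounded and $\xi_k\to\xi$ in probability, then $\mathcal E_t\xi_k\to\mathcal E_t\xi$ in probability.

For a monotone sequence, the limit of $\mathcal E_t\xi_k$ is comparable with $\mathcal E_t\xi$ and has the same image under $\mathcal E_0$, so the two are equal. In general, pass to a.s. convergent subsequences and use $\sup_{l\ge k}\xi_l$ and $\inf_{l\ge k}\xi_l$.

**(E3)** Let $\xi_k\in L^\infty$ be uniformly bounded below, with $\limsup\mathcal E_0\xi_k\le0$. If $\xi_k\wedge a\to a1_A$ in probability for some $a>0$, then $P(A)=0$.

Indeed, $\mathcal E_0(a1_A)\le0$ by (E2), and (A1) applies.

A bounded adapted process $X$ is an *$\mathcal E$-martingale* if $\mathcal E_sX_t=X_s$ for $s\le t$. On a finite grid this means $\mathcal E_{t_i}(\Delta_iX)=0$, where $\Delta_iX=X_{t_{i+1}}-X_{t_i}$. By (E1), the property is preserved if on each step of a grid we follow the increments of one of two $\mathcal E$-martingales, chosen in an $\mathcal F_{t_i}$-measurable way. In particular, it is preserved by stopping on the grid.

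**Lemma 2.**

(a) The process $Y_t=\mathcal E_t\xi$ has a càdlàg version, which we always use.

(b) For every stopping time $\tau$, the process $Y^\tau$ is an $\mathcal E$-martingale, and (A2) and (E1) hold at time $\tau$.

(c) If $(\xi_k)$ is uniformly bounded and tends to $0$ in probability, then so does $\sup_t|\mathcal E_t\xi_k|$.

*Proof.* (a) Fix rationals $a<a'$. Let $\nu_k$ be the number of upcrossings of $[a,a']$ by $Y$ on $\mathbb D_k$, and let $A=\{\sup_k\nu_k=\infty\}$. Choose $m_k\to\infty$ so slowly that $P(A\cap\{\nu_k<m_k\})\to0$.

On $\mathbb D_k$, hold $Y$ only during the $m_k$-th attempt at an upcrossing, and call the gain $\xi_k$. Then $\mathcal E_0\xi_k=0$ and $|\xi_k|\le2\|\xi\|_\infty$. Also $\xi_k\ge a'-a$ if $\nu_k\ge m_k$, and $\xi_k=0$ if $\nu_k<m_k-1$. By (E3), $P(A)=0$.

Hence the right limits $Y_{t+}$ along $\mathbb D$ define a càdlàg adapted process. For $t<T$, (E2) gives $Y_{t+}=\mathcal E_tY_{t+}=\lim_{s\downarrow t}\mathcal E_tY_s=Y_t$.

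(b) Approximate $\tau$ from above by stopping times with finitely many values, and use right-continuity and (E2).

(c) By passing to subsequences and by symmetry, we may suppose that $\xi_k\downarrow0$. The events $A_k=\{\sup_t\mathcal E_t\xi_k>\varepsilon\}$ decrease. Stopping when the level $\varepsilon$ is first exceeded gives $\mathcal E_0(\varepsilon1_{A_k})\le\mathcal E_0\xi_k\to0$. By (E3), $P(\bigcap A_k)=0$. ∎

Let $\mathcal L$ be the class of càdlàg adapted processes $X$ with $X_0=0$ and bounded jumps, such that $X^\tau$ is an $\mathcal E$-martingale whenever $\tau$ is a stopping time for which $X^\tau$ is bounded. By Lemma 2, $\mathcal E_t\xi-\mathcal E_0\xi$ belongs to $\mathcal L$.

The key estimate says that a gain obtained at no cost is never almost certain, uniformly in the starting time. Fix $J\ge1$ and put
$$q_t=\operatorname{ess\,inf}\big\{P_t(\xi<1):\ \xi\in L^\infty,\ \xi\ge-1-J,\ \mathcal E_t\xi\le0\big\},\qquad t\in\mathbb D .$$

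**Lemma 3.** $\inf_{t\in\mathbb D}q_t>0$ a.s.

*Proof.* Let $A=\{\inf_{\mathbb D}q=0\}$. For each $m$, choose $k$ so large that $A_m=\{\min_{\mathbb D_k}q<1/m\}$ differs from $\{\inf_{\mathbb D}q<1/m\}$ by an event of probability at most $1/m$. Then $1_{A_m}\to1_A$ in probability.

By (E1), the family defining $q_t$ is directed downward. So for each $t\in\mathbb D_k$ we can choose a claim $\xi^t$ in that family such that $\sum_{t\in\mathbb D_k}E[P_t(\xi^t<1)-q_t]\le1/m$.

Let $\tau$ be the first time in $\mathbb D_k$ at which $q<1/m$. Put $\xi_m=\xi^t$ on $\{\tau=t\}$ and $\xi_m=0$ off $A_m$. Backward induction on the grid and (E1) give $\mathcal E_0\xi_m\le0$. Moreover, $P(A_m\cap\{\xi_m<1\})\le2/m$. Thus $\xi_m\wedge1\to1_A$ in probability, and (E3) gives $P(A)=0$. ∎

Define $\bar q$ in the same way from $\bar{\mathcal E}$. For $0<\eta<1$, put
$$\rho=T\wedge\inf\{t\in\mathbb D:\ q_t\wedge\bar q_t<\eta\},\qquad c=\frac{2(2+J)}{\eta}.\tag{3}$$
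Then $\rho$ is a stopping time, and $P(\rho<T)\to0$ as $\eta\to0$.

**Lemma 4.** Let $X$ be either an $\mathcal E$-martingale indexed by $I=\mathbb D_k$, or an element of $\mathcal L$ indexed by $I=[0,T]$. Let $R$ be adapted, right-continuous and nondecreasing on $I$, with $R_0=0$. Suppose that the jumps of $X$ and $R$ (their increments, if $I=\mathbb D_k$) are bounded by $J$.

For $t\in I\cap\mathbb D$, let $\tau_t$ be the first time at which $R-R_t\ge2$, or $T$ if there is none. Suppose that $R_T=R_t$ on $\{\rho\le t\}$, and that
$$P_t\big((X_s-X_t)-(R_s-R_t)\le-1\text{ for some }s\in[t,\tau_t]\cap I\big)\le\eta/2.\tag{4}$$
Then $ER_T\le c$.

*Proof.* Stop $X-X_t$ at $\tau_t$, or earlier if it leaves $(-1,1)$, and call the result $\xi$. Then $|\xi|\le1+J$ and $\mathcal E_t\xi=0$. If $R_T-R_t\ge2$ and the event in (4) does not occur, then $\xi\ge1$. Therefore
$$q_t\le P_t(R_T-R_t<2)+\eta/2 .$$
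Since $q_t\ge\eta$ on $\{t<\rho\}$, and $R_T=R_t$ elsewhere, we get $P_t(R_T-R_t\ge2)\le1-\eta/2$.

By right-continuity, $P(R_T-R_\tau>2\mid\mathcal F_\tau)\le1-\eta/2$ for every $I$-valued stopping time $\tau$. Apply this at the first time $R$ exceeds $m(2+J)$. As in the John–Nirenberg inequality, induction gives
$$P\big(R_T>m(2+J)\big)\le(1-\eta/2)^m .$$
Summing over $m\ge0$ proves the lemma. ∎

**Lemma 5.** Every process $Y_t=\mathcal E_t\xi$ is a semimartingale. Hence so is every element of $\mathcal L$.

*Proof.* Take $J\ge1\vee2\|\xi\|_\infty$, and let $\rho,c$ be given by (3). On $\mathbb D_k$ put
$$a_i=E_{t_i}\Delta_iY,\qquad v_i=E_{t_i}(\Delta_iY)^2,\qquad A_i=\{a_i>cv_i,\ t_i<\rho\}.$$
Let $X$ and $R$ be the partial sums of $1_{A_i}\Delta_iY$ and $1_{A_i}a_i$. Then $X$ is an $\mathcal E$-martingale. The process $X-R$ is a $P$-martingale whose predictable variation between $t$ and $\tau_t$ is at most $(2+J)/c=\eta/2$. Kolmogorov's inequality gives (4). By Lemma 4 and symmetry,
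$$E\sum_{t_i<\rho}(|a_i|-cv_i)^+\le2c.\tag{5}$$

Let $\varepsilon=1/(4c)$. Put $\tau_0=0$, and let $\tau_{m+1}$ be the first grid time after $\tau_m$ at which $|Y-Y_{\tau_m}|>\varepsilon$, or $T$ if there is none. On $\{\tau_m\le t_i<\tau_{m+1}\}$, the variables $y_i=Y_{t_i}-Y_{\tau_m}$ satisfy $|y_i|\le\varepsilon$, so
$$E_{t_i}(y_{i+1}^2-y_i^2)=v_i+2y_ia_i\ge\tfrac12v_i-2\varepsilon(|a_i|-cv_i)^+ .$$
Sum over the $t_i<\rho$ in this stretch. By (5), the corresponding sum of the $v_i$ has expectation at most $2J^2+2$. Using (5) again, we see that for fixed $\eta$ and $m$,
$$E\sum_{t_i<\rho\wedge\tau_m}(v_i+|a_i|)$$
is bounded uniformly in $k$.

Because $Y$ is càdlàg, $P(\tau_m<T)\to0$ as $m\to\infty$, uniformly in $k$. Choose $\eta$ small and then $m$ large. It follows that the sums $\sum_i\varphi_i\Delta_iY$, with $\varphi_i$ being $\mathcal F_{t_i}$-measurable and $|\varphi_i|\le1$, are bounded in probability, uniformly in $k$ and $\varphi$.

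By right-continuity, the same is true of all elementary predictable integrands bounded by $1$. This is the Bichteler–Dellacherie criterion for a càdlàg adapted process to be a semimartingale [8, 3]. ∎

### 3.4 Uniqueness of the drift

**Lemma 6.**

(a) If $X^k\in\mathcal L$ have uniformly bounded jumps and converge to $X$ uniformly in probability, then $X\in\mathcal L$.

(b) If $X,X'\in\mathcal L$ and $\Gamma$ is a predictable set, then $1_\Gamma\cdot X+1_{\Gamma^c}\cdot X'\in\mathcal L$.

(c) If $X,X'\in\mathcal L$ and $X-X'$ is nondecreasing, then $X=X'$.

*Proof.* (a) Suppose $|X^\tau|\le a$. Stop $X^k$ at $\tau$, or earlier if $|X^k|$ exceeds $a+1$. The stopped processes are uniformly bounded $\mathcal E$-martingales and converge to $X^\tau$. Apply (E2).

(b) By stopping and (a), we may suppose that $X$ and $X'$ are bounded. The claim holds when $\Gamma$ is a finite union of sets $(s,t]\times A$ with $A\in\mathcal F_s$. The sets for which it holds form a monotone class, by (a) and the dominated convergence theorem for stochastic integrals.

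(c) Stop both processes so that they are bounded, and use (A1). ∎

Let $\mathcal K_J$ be the set of pairs $(H,G)$ such that $H$ is an integrand in $\mathsf H_J$, $G$ is predictable with $\int_0^T|G|\,dt<\infty$, and $M^H-\int_0^\cdot G\,dt\in\mathcal L$. It contains $(0,0)$. By Lemma 6(b), it is stable under pasting along predictable sets.

**Lemma 7.**

(a) Every $X\in\mathcal L$ with jumps bounded by $J$ equals $M^H-\int_0^\cdot G\,dt$ for some $(H,G)\in\mathcal K_J$.

(b) If $(H,G),(H',G')\in\mathcal K_J$, then $G=G'$ a.e. on $\{H=H'\}$.

(c) The family $\mathcal K_J$ has quadratic growth.

*Proof.* (a) By Lemma 5, $X=M^H+F$ with $F$ predictable and of finite variation. After localization, $F$ defines a finite signed measure on the predictable $\sigma$-field. Let $\Gamma$ be a predictable $dt\otimes dP$-null set carrying the positive, or the negative, part of its singular component, and chosen so that $1_\Gamma\cdot F$ is monotone.

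We have $1_\Gamma\cdot M^H=0$, so $1_\Gamma\cdot F=1_\Gamma\cdot X\in\mathcal L$. This process vanishes by Lemma 6(c). Hence $F$ is absolutely continuous. In particular, $M^H$ has the same jumps as $X$.

(b) Restrict both processes to $\Gamma=\{H=H',\,G<G'\}$. Their difference is then nondecreasing, so it vanishes. Exchange $G$ and $G'$ to conclude.

(c) Take $\rho,c$ from (3), and $\alpha$ with $e^{-\alpha}\le\eta/2$. For $(H,G)\in\mathcal K_J$, put
$$r=\big(-G-j_\alpha(-H)\big)^+1_{[0,\rho]},\qquad\Gamma=\{r>0\}.$$
Let $X=1_\Gamma\cdot(M^H-\int G\,dt)$ and $R=\int r\,dt$. Then
$$X-R=M^{H1_\Gamma}+\int j_\alpha(-H1_\Gamma)\,dt .$$
By (1), $e^{-\alpha(X-R)}$ is a positive local martingale. Its maximal inequality gives (4). Lemma 4 now yields $E\int_0^Tr\,dt\le c$.

By pasting, the processes $r$ obtained from all pairs in $\mathcal K_J$ are directed upward. Their essential supremum therefore satisfies the same bound. This gives the lower inequality in (2), and the upper one follows by symmetry. ∎

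### 3.5 Existence of the generator

We first show that every $h$ is approximately the integrand of an element of $\mathcal L$. We then construct $g$ from the closure of the values of $\mathcal K_J$, and finally check the assertions of Theorem 1.

#### Step 1: Approximation of a constant integrand

Fix $h\in\mathsf H_J$, let $L=M^h$, and put $J'=2+2J$. On the grid $\mathbb D_k$, let $\tau_i$ be the first time after $t_i$ at which $|L-L_{t_i}|>1$, capped at $t_{i+1}$. Set
$$\zeta_i=L_{\tau_i}-L_{t_i},\qquad h^k=h\sum_i1_{(t_i,\tau_i]},\qquad L^k=M^{h^k}.$$
Then $|\zeta_i|\le1+J$. By Doob's inequality, $E\int_0^T|h^k-h|^2dt\to0$.

Define $X^k$ by $X^k_0=0$ and
$$X^k_t-X^k_{t_i}=\mathcal E_t\zeta_i-\mathcal E_{t_i}\zeta_i,\qquad t\in[t_i,t_{i+1}].$$
This is an $\mathcal E$-martingale with jumps bounded by $J'$. It corresponds to a pair $(H^k,G^k)\in\mathcal K_{J'}$. We claim that
$$\int_0^T|H^k-h|^2dt\to0\quad\text{in probability.}\tag{6}$$

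Put $D_t=\mathcal E_t\zeta_i-(L^k_t-L^k_{t_i})$ on $[t_i,t_{i+1})$, and $D_T=0$. Then $|D|\le J'$ and $D_{t_{i+1}-}=0$. Inside each interval, $dD=dM^{H^k-h^k}-G^kdt$.

Let $\theta_k$ be the first time at which $|D|>\varepsilon$, capped at $T$. On $\{\theta_k<T\}$, let $\xi_k$ be the increment of $L^k$ from $\theta_k$ to the next grid point. Put $\xi_k=0$ elsewhere. Then $|\xi_k|\le J'$ and $E\xi_k^2\le|h|^2T2^{-k}$. By Lemma 2(b), $D_{\theta_k}=\mathcal E_{\theta_k}\xi_k$. Lemma 2(c) therefore gives $P(\theta_k<T)\to0$.

By Lemma 7(c), with $\rho$ and $\kappa$ chosen for $\mathcal K_{J'}$, there is a constant $C$ such that
$$|G^k|\le\kappa+C|h|^2+C|H^k-h^k|^2\quad\text{on }[0,\rho].$$
Let $\tau=\theta_k\wedge\rho$. Apply Itô's formula to $D^2$ on each grid interval up to $\tau$, and add the results. The right endpoints contribute at most $D_\tau^2$, and the left endpoints have a favourable sign. If $4C\varepsilon\le1$, localization and absorption of the last term give
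$$E\int_0^\tau|H^k-h^k|^2dt\le2\varepsilon^2+2J'^2P(\theta_k<T)+4\varepsilon E\int_0^\rho(\kappa+C|h|^2)\,dt .$$
Let $k\to\infty$, then $\varepsilon\to0$, and then $P(\rho<T)\to0$. This proves (6).

#### Step 2: Construction of the generator

For each integer $J$, choose a countable subset of $\mathcal K_J$ that is dense for convergence in measure. We take these subsets increasing in $J$ and containing $(0,0)$. Let $\mathcal G_J(t,\omega)\subset\mathsf H_J\times\mathbb R$ be the closure of the set of their values at $(t,\omega)$.

Every pair in $\mathcal K_J$ takes its values in $\mathcal G_J$ a.e. Moreover, (2) holds a.e. on $[0,\rho]$ for all points of $\mathcal G_J$ simultaneously.

Conversely, let $(H,G)$ be predictable with values in $\mathcal G_J$, and let $H$ be an integrand. Then $\int_0^T|G|\,dt<\infty$ by (2). We show that $(H,G)\in\mathcal K_J$.

At each $(t,\omega)$, select the first member of the countable subset whose value is within $1/l$ of $(H_t,G_t)$. This gives a countable pasting, dominated by $|H|+1$ and $|G|+1$. Its finite truncations, completed by $(0,0)$, belong to $\mathcal K_J$. Apply Lemma 6(a) first to the truncations and then as $l\to\infty$. This proves the assertion.

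Next, $\mathcal G_J(t,\omega)$ is a graph for a.e. $(t,\omega)$. Otherwise, the measurable selection theorem [1] gives bounded predictable selections $(H,G)$ and $(H,G')$ with $G\ne G'$ on a set of positive measure; we use $(0,0)$ elsewhere. Both belong to $\mathcal K_J$, which contradicts Lemma 7(b).

By (2), the function with this graph is bounded on bounded sets. Since its graph is closed, it is continuous and its domain is closed.

By (6), each fixed $h\in\mathsf H_J$ lies a.e. in the domain associated with $\mathcal G_{2J+2}$. Using a countable dense subset of $\mathsf H_J$, we find that a.e. this domain contains all of $\mathsf H_J$.

The graphs increase with $J$. They therefore define one function $g(t,\omega,\cdot)$ on $\mathsf H_\infty$, which we set to zero on a predictable null set containing the exceptional points. It is predictable, because $g(t,h)$ is the limit as $l\to\infty$ of $G_t$, taken from the first member $(H,G)$ of the countable subset of $\mathcal K_{2J+2}$ with $|H_t-h|<1/l$.

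Together with Lemma 7(a), we have proved that
$$\mathcal L=\Big\{M^H-\int_0^\cdot g(t,H_t)\,dt:\ H\text{ an integrand}\Big\}.\tag{7}$$

#### Step 3: Proof of Theorem 1

By (7), $\mathcal E_t\xi$ solves BSDE$(g,\xi)$. Part 2 follows from the construction.

Let $Y$ be a supersolution, with $K_0=0$. By (7), $Y-Y_0+K\in\mathcal L$. If $\tau$ is a stopping time up to which this process is bounded, then
$$Y_{t\wedge\tau}+K_{t\wedge\tau}=\mathcal E_t(Y_\tau+K_\tau)\ge\mathcal E_tY_\tau+K_{t\wedge\tau}.$$
Cancel $K_{t\wedge\tau}$ and let $P(\tau<T)\to0$. By (E2), $Y_t\ge\mathcal E_t\xi$. Subsolutions are treated by symmetry. This proves part 1.

Suppose part 3 fails on a set of positive measure. Select bounded integrands $(Z,U)$ and $(Z,U')$ which violate it on a subset of positive measure and vanish elsewhere. The two corresponding elements of $\mathcal L$ differ by
$$\int_0^\cdot\!\!\int(U-U')\,dN-\int_0^\cdot\Big(g(Z,U)-g(Z,U')+\int(U-U')\,dn\Big)dt .$$
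This process is nondecreasing and not identically zero, which contradicts Lemma 6(c).

Finally, let $g'$ be another generator representing $\mathcal E$. For fixed $h$, each bounded stopped version of $M^h-\int g(t,h)\,dt$ is an $\mathcal E$-martingale, so it solves a BSDE with generator $g'$. Comparing drifts gives $g'(\cdot,h)=g(\cdot,h)$ a.e. Separability and continuity then give $g'=g$. ∎

The proof also gives a formula for $g$. At grid times, $L^k_t-X^k_t=\sum_{t_i<t}\mathcal E_{t_i}\zeta_i$. By (6), (7) and (V),
$$\int_0^tg(s,h)\,ds=\lim_{k\to\infty}\sum_{t_i<t}\mathcal E_{t_i}\zeta_i\quad\text{in probability},\qquad t\in\mathbb D.\tag{8}$$

## 4. Application to finance

### 4.1 The optimization problem

An investor ranks positions by a valuation $\mathcal E$ and must pay a liability $B\in L^\infty$. Neither $\mathcal E$ nor the constraints need be convex or concave. For concave preferences specified by a penalty function, see [15, 18].

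The constraint set $\mathcal C$ is compact and contains $0$. Since $\mathcal E$ acts on bounded claims, we let $\mathcal A$ be the set of predictable $\mathcal C$-valued strategies whose gains process $X^\pi$ is bounded. Put
$$Y^\pi_t=\mathcal E_t(X^\pi_T-B)-X^\pi_t,\qquad V_t=\operatorname*{ess\,sup}_{\pi\in\mathcal A}Y^\pi_t .$$
With $g$ given by Theorem 1, define
$$g^\pi(t,z,u)=g(t,z+\pi\sigma_t,u+\pi\beta_t)+\pi b_t,\qquad f=\max_{\pi\in\mathcal C}g^\pi.\tag{9}$$

### 4.2 Statement of the result

**Theorem 2.** Suppose that the processes $Y^\pi$, $\pi\in\mathcal A$, are bounded above by one constant. This holds in particular if $\int_0^Tf(t,0)\,dt$ is bounded.

1. The process $V$ has a version which is the smallest solution of BSDE$(f,-B)$. Let $H$ be its integrand.
2. A strategy $\pi\in\mathcal A$ is optimal, that is, $Y_0^\pi=V_0$, if and only if $g^{\pi_t}(t,H_t)=f(t,H_t)$ a.e.
3. There is a predictable $\mathcal C$-valued maximizer $\pi^*$ of $g^\pi(t,H_t)$. If $X^{\pi^*}$ is bounded up to a stopping time $\tau$, then $V_0$ is the supremum of $Y_0^\pi$ over the strategies in $\mathcal A$ that follow $\pi^*$ up to $\tau$.

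For $\mathcal E_t\xi=-\alpha^{-1}\log E_te^{-\alpha\xi}$ we have $g(h)=-j_\alpha(-h)$, and the equation for $-V$ is that of [19].

### 4.3 Proof of Theorem 2

By Theorem 1, $Y^\pi$ solves BSDE$(g^\pi,-B)$. If $Y$ solves BSDE$(f,\xi)$ with $\xi\ge-B$, then $Y+X^\pi$ is a supersolution for $g$. Hence
$$Y\ge Y^\pi\quad\text{for all }\pi\in\mathcal A.\tag{10}$$
Taking $Y=\text{const}-\int_0^\cdot f(t,0)\,dt$ proves the sufficient condition in the statement.

We construct a solution by Howard's policy iteration, starting from $\pi^0=0$. Given $\pi^k\in\mathcal A$, write $Y^k=Y^{\pi^k}$ and let $H^k$ be its integrand. Choose a predictable maximizer $\hat\pi^k$ of $g^\pi(t,H_t^k)$. Choose a stopping time $\tau_k$ with $P(\tau_k<T)\le2^{-k}$ up to which $X^{\hat\pi^k}$ is bounded. Let $\pi^{k+1}$ equal $\hat\pi^k$ up to $\tau_k$ and $\pi^k$ afterwards.

Then $\pi^{k+1}\in\mathcal A$ and $g^{\pi^{k+1}}(H^k)\ge g^{\pi^k}(H^k)$. So $Y^k+X^{\pi^{k+1}}$ is a subsolution for $g$, and $Y^{k+1}\ge Y^k$. The sequence is uniformly bounded.

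Convexity gives $j_\alpha(h+h')\le j_{2\alpha}(h)+j_{2\alpha}(h')$. By Theorem 1, the pairs $(H^k,g^{\pi^k}(H^k))$ therefore have quadratic growth. Lemma 1 provides limits $Y$ and $H$.

Since $\mathcal C$ is compact and $g$ is continuous, $\sup_\pi|g^\pi(H^k)-g^\pi(H)|\to0$ in measure. On $[0,\tau_k]$ we have $g^{\pi^{k+1}}(H^k)=f(H^k)$. It follows that $g^{\pi^{k+1}}(H^{k+1})\to f(H)$ in measure. By (V), $Y$ solves BSDE$(f,-B)$. Clearly $Y\le V$, and (10) proves part 1.

If $\pi\in\mathcal A$ attains the maximum, then $V+X^\pi$ solves a BSDE with generator $g$, so $V=Y^\pi$. Conversely, suppose that $\pi$ is optimal. Since $V+X^\pi$ is a supersolution,
$$\mathcal E_0(V_t+X^\pi_t)\le V_0=\mathcal E_0(Y^\pi_t+X^\pi_t).$$
As $V_t\ge Y^\pi_t$, (A1) gives $V=Y^\pi$. Comparing drifts proves part 2.

A predictable maximizer $\pi^*$ exists by measurable selection. By (7), $V-V_0+X^{\pi^*}\in\mathcal L$. The strategy that follows $\pi^*$ up to $\tau$ and $\pi^k$ afterwards has value
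$$\mathcal E_0(X^{\pi^*}_\tau+Y^k_\tau)\longrightarrow\mathcal E_0(X^{\pi^*}_\tau+V_\tau)=V_0 .$$
This proves part 3. ∎

## 5. The stationary case

In this section $n=0$. A valuation is *stationary* if
$$\mathcal E_t\Phi(W_{t+\cdot}-W_t)=\mathcal E_0\Phi(W)$$
for every bounded Borel functional $\Phi$ of paths on $[0,s]$, whenever $t+s\le T$. For $g:\mathbb R^d\to\mathbb R$ and $x>0$, put
$$\mu_g(x)=\sup_{z,z'}\frac{|g(z)-g(z')|-|z-z'|^2/x}{1+|z|^2+|z'|^2}\in[0,\infty].$$
This function is nondecreasing.

**Theorem 3.** The correspondence of Theorem 1 is a bijection between stationary valuations and functions $g:\mathbb R^d\to\mathbb R$ such that $g(0)=0$ and
$$\int_0^\delta\frac{dx}{\mu_g(x)}=\infty\quad\text{for every }\delta>0.\tag{11}$$

The usual hypothesis $|g(z)-g(z')|\le C(1+|z|+|z'|)|z-z'|$ gives $\mu_g(x)\le C'x$, and so implies (11). A function that equals $|z|\log^a(1/|z|)$ near $0$, and is Lipschitz away from $0$, satisfies (11) exactly when $a\le1/2$. For earlier work on strict monotonicity with non-Lipschitz generators, see [14].

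*Proof of necessity.* For a stationary valuation, the terms $\mathcal E_{t_i}\zeta_i$ in (8) all equal one constant. Hence $g$ is deterministic and independent of time.

Suppose that (11) fails, and put $\mu=\mu_g\wedge1$. The numbers $c_j=2^{1-j}/\mu(2^{-j-2})$ are then summable. For $y=2^{-j}$, choose $z_j,z'_j$ such that, with $r_j=1+|z_j|^2+|z'_j|^2$,
$$a_j:=g(z'_j)-g(z_j)\ge\frac{4|z_j-z'_j|^2}{y}+\tfrac12\mu(y/4)\,r_j .$$

We build $X,X'\in\mathcal L$ from integrands $Z,Z'$ by (7). Time is measured by the clock $\Lambda=\int(1+|Z|^2+|Z'|^2)\,dt$.

While $(Z,Z')=(z_j,z_j')$, the difference $X-X'$ is a Brownian motion with drift $a_j$ and variance rate $|z_j-z_j'|^2$. Started from $y$, it reaches $y/2$ before $2y$ with probability at most $e^{-4}$. The mean clock time until it reaches one of them is at most $r_jy/a_j\le c_j$.

Switching to the appropriate pair at each new level gives a walk on the levels $2^{-j}$, which visits each level at most twice on average. For $l>j$, it therefore goes from $2^{-l}$ to $2^{-j}$, staying positive, in mean clock time at most $2\sum_{i>j}c_i$.

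Choose $j_1<j_2<\cdots$ with $2\sum_{i>j_m}c_i\le4^{-m}T$. On the interval $(2^{-m}T,2^{1-m}T]$, use the controls of a walk started afresh from $2^{-j_{m+1}}$. Stop when it reaches $2^{-j_m}$, or when it has used $2^{-m}T$ units of clock time, and put $Z=Z'=0$ for the rest of the interval. Then $\int_0^T(|Z|^2+|Z'|^2)\,dt\le T$, and the $m$-th walk fails to finish with probability at most $2^{-m}$.

By the Borel–Cantelli lemma, almost surely all but finitely many walks finish. Their increments telescope, so $X-X'$ equals $2^{-j_{m+1}}$ at time $2^{-m}T$ for all large $m$. It is thus positive on some random interval $(0,\epsilon)$.

Let $\tau$ be the first positive time at which $X\le X'$ or $|X|+|X'|\ge1$. Then $\tau>0$ a.s. For small $t$ we have $X_{t\wedge\tau}\ge X'_{t\wedge\tau}$, with strict inequality with positive probability. Both claims have value $0$, which contradicts (A1).

*Proof of sufficiency.* Condition (11) implies $\mu_g(0+)=0$. So $g$ is continuous and $|g(z)|\le C(1+|z|^2)$. For such a generator, Kobylanski's theorem [16] gives a solution for every bounded $\xi$. Every solution has $E_t\int_t^T|Z|^2ds$ uniformly bounded, by the computation in Appendix A.

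Let $Y,Y'$ be two solutions and define $\Lambda$ from their integrands as above. Suppose that $D=Y-Y'+m\ge0$ for a constant $m$. For small $x$, Itô's formula and the definition of $\mu_g$ show that
$$1-e^{-2D/x}-\frac{2\mu_g(x)}{x}\,\Lambda$$
is a local supermartingale.

Put $s(x)=1\wedge\big(x/(40\mu_g(x))\big)$. From a stopping time at which $D\le x$, the conditional probability that $D$ reaches $2x$ before $\Lambda$ has increased by $s(x)$ is at most
$$\frac{1-e^{-2}+1/20}{1-e^{-4}}<\frac{19}{20}.$$
Thus the conditional mean of $e^{-\Delta\Lambda}$ over this passage, counted as zero if the passage does not occur, is at most $1-s(x)/40$.

Fix a large $j$, and let $\tau$ be the first time after $t$ at which $D\ge2^{-j}$. Iterating over the levels gives, on $\{D_t\le2^{-l}\}$,
$$E_t\big[e^{-(\Lambda_\tau-\Lambda_t)}1_{\{\tau\le T\}}\big]\le\prod_{i=j+1}^l\big(1-s(2^{-i})/40\big).\tag{12}$$
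By (11), the right side tends to $0$ as $l\to\infty$.

Suppose that $Y_T\ge Y'_T$, but that the essential infimum of $Y-Y'$ over $(t,\omega)$ is $-m<0$. Take $2^{-j}\le m$. Then $\tau\le T$ always, and Jensen's inequality bounds the left side of (12) below by a positive constant. For every $l$, the event $\{D_t\le2^{-l}\}$ has positive probability for some $t$. This is a contradiction.

Hence comparison and uniqueness hold, also on subintervals. If $Y\ge Y'$ and $Y_0=Y_0'$, then (12) with $m=t=0$ gives $Y=Y'$.

The solution operator therefore satisfies (A1). Properties (A2), (A3) and stationarity follow from uniqueness and $g(0)=0$. Lemma 1 and (V) give (A4) for monotone sequences, and hence for all sequences. ∎

## 6. Conclusion

In a Brownian–Poisson filtration, every valuation satisfying (A1)–(A4) is the solution operator of a quadratic BSDE with jumps. The dynamic method of [12, 19] therefore applies to all these preferences.

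Some questions remain open. We describe exactly which generators occur only in the stationary Brownian case. In Theorem 2 we obtain the smallest solution, and the maximizer $\pi^*$ may have unbounded gains; going further would require extending $\mathcal E$ beyond $L^\infty$. Finally, power utility is not cash additive, so the problem with a liability raised in [19] lies outside our results.

## Appendix A: proof of Lemma 1

Fix $\alpha,\rho,\kappa$ as in Definition 2. After decreasing $\rho$ on an event of small probability, we may suppose that $\int_0^\rho\kappa\,dt$ is bounded. Stop all processes at $\rho$. By (1) and (2),
$$\exp\alpha\Big(Y^k+\int\kappa\,dt\Big)\quad\text{and}\quad\exp\alpha\Big(-Y^k+\int\kappa\,dt\Big)$$
are bounded submartingales. One of the two sequences decreases in $k$. An increasing limit of uniformly bounded càdlàg supermartingales is càdlàg [8, VI.18], so $Y=\lim Y^k$ is càdlàg. Both limiting exponentials are submartingales.

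At a predictable time $\tau$ we have $\mathcal F_{\tau-}=\mathcal F_\tau$, so neither submartingale can jump downward. Hence $Y_{\tau-}=Y_\tau$, and likewise $Y^k_{\tau-}=Y^k_\tau$. By the predictable section theorem, $Y^k_-\to Y_-$ outside an evanescent set. Dini's theorem for càdlàg functions gives uniform convergence.

Next,
$$(j_{2\alpha}-j_\alpha)(z,u)=\frac\alpha2|z|^2+\frac1{2\alpha}\int(e^{\alpha u}-1)^2dn ,$$
which dominates a positive multiple of $|h|^2$ on $\mathsf H_J$. Itô's formula for $e^{2\alpha Y^k}$ therefore bounds $E\int_0^\rho|H^k|^2dt$ uniformly in $k$. By (2), $E\int_0^\rho|G^k|\,dt\le C$ as well.

Let $\tau$ be the first time at which $|Y^k-Y^l|>\varepsilon$, capped at $\rho$. Itô's formula for the square gives
$$E\int_0^\tau|H^k-H^l|^2dt\le E|Y^k_\tau-Y^l_\tau|^2+4C\varepsilon .$$
As $k,l\to\infty$, both $P(\tau<\rho)$ and the expectation on the right tend to $0$. Since $\varepsilon$ and $P(\rho<T)$ are arbitrarily small, $(H^k)$ is Cauchy in probability in $L^2([0,T];\mathsf H)$. ∎

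## Appendix B: the assumptions cannot be dropped

A solution of a BSDE is a semimartingale and has no jump at a deterministic time. We take $d=1$.

*Without cash additivity.* Let $\phi(x)=x|x|$ and $\mathcal E_t\xi=\phi^{-1}(E_t\phi(\xi))$. Let $\phi(\xi)$ be the terminal value of $W$ stopped on leaving $(-1,1)$. Near time $0$, $\mathcal E_t\xi=\operatorname{sign}(W_t)|W_t|^{1/2}$. This is not a semimartingale, because its quadratic variation would dominate $\int(4|W_s|)^{-1}ds=\infty$.

*Without strictness.* Let $A=\{W_{T/2}>0\}$. Put $\mathcal E_t\xi=E_t[\xi1_A]/P_t(A)$ for $t<T/2$, and $\mathcal E_t=E_t$ for $t\ge T/2$. The process $\mathcal E_t1_{A^c}$ jumps at $T/2$.

*Without continuity.* Choose events $A_k$, $k\ge1$, determined by the increments of $W$ on successive intervals accumulating at $T$, with $0<P(A_k)\le2^{-k-1}$. Put $\mathcal E_T\xi=\xi$ and, for $t<T$,
$$\mathcal E_t\xi=\tfrac12E_t\xi+\tfrac12\lim_k\frac{E_t[\xi1_{A_k}]}{P(A_k)},$$
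where the limit is weak$^*$ along a fixed free ultrafilter. Properties (A1)–(A3) hold. For $\xi=1_{\bigcup A_k}$ we have $\mathcal E_t\xi\ge1/2$ for all $t<T$, while $P(\xi=0)\ge1/2$. So the value process jumps at $T$.
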